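\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\renewcommand{\d}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Heteroclinic connections from a speed bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Monteil and Santambrogio on the existence of minimizers of $\int_\R \frac12|\dot\gamma|^2+W(\gamma)\d t$ among curves joining two wells of a continuous potential $W\geq0$ in a proper length space. We run almost optimal paths at speed $\sqrt{2W}+1/n$ and apply Ascoli's theorem once. The limit has speed at most $\sqrt{2W}$, so that only the potential term has to be passed to the limit. Neither the existence of geodesics nor the lower semicontinuity of a length or of an action is used.
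\end{abstract}

\section{Introduction}

Given a potential $W\geq 0$ and two of its zeros $x^\pm$, called wells, a minimizing heteroclinic connection is a curve which minimizes the action
\begin{equation}\label{action}
E_W(\gamma)=\int_\R\left(\frac12|\dot\gamma|^2(t)+W(\gamma(t))\right)\d t
\end{equation}
under the conditions $\gamma(\pm\infty)=x^\pm$. For a smooth potential on $\R^N$, such a curve solves $\gamma''=\nabla W(\gamma)$ and describes the transition layer between two phases. Its existence is not immediate, because the conditions at infinity do not pass to locally uniform limits: a minimizing sequence may drift away in time, or split at a third well.

The known proofs follow two routes. The first is to minimize \eqref{action} in a Sobolev space, as in \cite{Rab}, in \cite{AF,Sou}, where constraints are imposed and later removed, and in the elementary proofs of Fusco, Gronchi and Novaga \cite{FGN1,FGN2}, which join a given well in $\R^N$ to some other well. The second, taken by Sternberg \cite{Ste}, Monteil and Santambrogio \cite{MS1,MS2}, and Zuniga and Sternberg \cite{ZS}, is to minimize the weighted length $\int K(\gamma)|\dot\gamma|\d t$, where $K=\sqrt{2W}$. Our purpose is to reprove the main theorem of \cite{MS1}, which allows a continuous potential on any proper length space, prescribes both wells, and identifies the least action with the weighted distance $d_K(x^-,x^+)$. In \cite{MS1} it is obtained by showing that $d_K$ is a proper metric whose length functional is the weighted length, taking a geodesic for this metric, proving that it is locally Lipschitz away from the wells, and reparametrizing it through a differential equation which degenerates at both ends.

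The idea of the present proof is to choose the time parametrization before taking any limit, and to retain only two inequalities. Curves with $|\dot\gamma|\geq K(\gamma)$ have $\int K(\gamma)^2\d t$ at most equal to their weighted length, while curves with $|\dot\gamma|\leq K(\gamma)$ have action at most $\int K(\gamma)^2\d t$. We run almost optimal paths at speed $K+1/n$. They satisfy the first inequality, their limit satisfies the second one, and the integral linking the two contains no derivative. This removes all four of the stages just listed. Compared with the direct method of \cite{FGN1}, it removes the weak lower semicontinuity of the kinetic energy and the inner variations giving equipartition, and it yields the value of the minimum with no further argument. Both limits at infinity are then read from a single estimate, \eqref{key} below.

Several ingredients are borrowed. Running a path at a speed slightly above $\sqrt{2W}$ is the usual way of building recovery sequences for phase transition energies \cite{Mod,FT}, and the weight $\sqrt W+\delta$ appears in \cite{Ste}. The local upper bound on $d_K$ and the confinement estimate of Step 2 come from \cite{MS1}; we prove both again. Fixing the origin of time, applying Ascoli's theorem and using uniform continuity to show that $W(\gamma(t))\to0$ are standard in the direct method, see \cite{FGN1}. Estimate \eqref{key} is in the spirit of the semistatic curves of Ma\~n\'e's theory, see \cite{CP}. What we contribute is the use of the speed bound to combine them into a short proof.

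Section \ref{curves} fixes the notation and lists the three textbook facts that we use. Section \ref{weighted} contains the hypotheses and one lemma on $d_K$. The theorem is stated and proved in Section \ref{existence}.

\section{Curves in metric spaces}\label{curves}

Throughout, $(X,d)$ is a metric space. The facts recalled here can be found in \cite{AT}.

\medskip
\paragraph{\bf Curves} By a curve we mean a continuous map $\gamma$ from an interval $I\subset\R$ to $X$. We write $\gamma:x\mapsto y$ if $\gamma$ tends to $x$ at $\inf I$ and to $y$ at $\sup I$. Lipschitz curves form the class $\mathcal L(I,X)$. The larger class $\mathcal L_{ploc}(I,X)$ consists of the curves which are locally Lipschitz on each interval $(t_i,t_{i+1})$ of some finite subdivision $\inf I=t_0<\dots<t_m=\sup I$. The space $X$ is \emph{proper} if its closed balls are compact. It is a \emph{length space} if $d(x,y)$ is always the infimum of the lengths of the curves $\gamma:x\mapsto y$ defined on compact intervals.

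\medskip
\paragraph{\bf Speed} If $\gamma\in\mathcal L_{ploc}(I,X)$, the metric derivative $|\dot\gamma|(t)=\lim_{s\to t}d(\gamma(s),\gamma(t))/|s-t|$ exists for a.e. $t$, and its integral over an interval is the length of the corresponding arc. In particular, $d(\gamma(s),\gamma(t))\leq\int_s^t|\dot\gamma|$ for $s\leq t$.

\medskip
\paragraph{\bf Arc length} A curve $\gamma:[a,b]\to X$ of finite length $\ell$ can be written as $\sigma\circ\lambda$, where $\lambda(t)$ is the length of $\gamma_{|[a,t]}$ and $\sigma:[0,\ell]\to X$ has \emph{unit speed}, i.e. it is $1$-Lipschitz with $|\dot\sigma|=1$ a.e. If $\gamma$ is Lipschitz, then so is $\lambda$, with $\lambda'=|\dot\gamma|$ a.e., and hence $\int_a^b f(\gamma)|\dot\gamma|\d t=\int_0^\ell f(\sigma)\d s$ for every continuous $f:X\to\R$.

\medskip
\paragraph{\bf Ascoli's theorem} A sequence of maps from $\R$ to a compact metric space, with a common Lipschitz constant, has a subsequence converging locally uniformly to a Lipschitz map.

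\section{Distance in weighted metric spaces}\label{weighted}

For a weight $K:X\to[0,+\infty)$, the hypotheses of \cite{MS1} are as follows.
\begin{description}
\item[(H1)] $X$ is a proper length space.
\item[(H2)] The weight $K$ is continuous, and its zero set $\Sigma$ is finite.
\item[(H3)] There is a continuous $k:[0,+\infty)\to[0,+\infty)$ such that $\int_0^\infty k=+\infty$ and $K\geq k(d(\cdot,\Sigma))$ on $X$.
\end{description}
The weighted length and the weighted distance are
\[
L_K(\gamma):=\int_I K(\gamma)\,|\dot\gamma|\d t,\qquad
d_K(x,y):=\inf\{L_K(\gamma)\;:\;\gamma\in\mathcal L_{ploc}(I,X),\ \gamma:x\mapsto y\},
\]
the interval $I$ being arbitrary. All topological notions refer to $d$; we shall not need to know that $d_K$ is a metric.

\begin{lemma}\label{dK}
Under {\bf (H1)} and {\bf (H2)}, $d_K$ is finite and continuous on $X\times X$. The infimum defining it can be restricted to unit speed curves on compact intervals.
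\end{lemma}

\begin{proof}
Let $\rho\geq d_K$ be the infimum over Lipschitz curves on compact intervals, or equivalently over those of unit speed. It is symmetric and satisfies the triangle inequality. Any two points $x,y$ of a closed ball $\overline B(x_0,R)$ are joined by a unit speed curve of length at most $2d(x,y)$. This curve stays in the compact ball $\overline B(x_0,5R)$, so that
\[
\rho(x,y)\leq 2\,d(x,y)\max_{\overline B(x_0,5R)}K.
\]
With the triangle inequality, this shows that $\rho$ is finite and continuous.

Now let $\gamma:x\mapsto y$ belong to $\mathcal L_{ploc}(I,X)$, with subdivision $(t_i)$. For $t_i<s<t<t_{i+1}$, the arc $\gamma_{|[s,t]}$ is Lipschitz, whence $\rho(\gamma(s),\gamma(t))\leq L_K(\gamma_{|(t_i,t_{i+1})})$. Letting $s\to t_i$, $t\to t_{i+1}$ and summing over $i$ gives $\rho(x,y)\leq L_K(\gamma)$. Thus $\rho=d_K$.
\end{proof}

\section{Existence of minimizing connections}\label{existence}

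We can now prove \cite[Theorem 3]{MS1}.

\begin{theorem}\label{main}
Let $W:X\to[0,+\infty)$ be continuous, set $K:=\sqrt{2W}$, and let $x^\pm$ be zeros of $W$. Suppose that {\bf (H1)}--{\bf (H3)} hold, together with the strict triangle inequality
\begin{description}
\item[(STI)] $d_K(x^-,x^+)<d_K(x^-,x)+d_K(x,x^+)$ for every $x\in\Sigma\setminus\{x^-,x^+\}$.
\end{description}
Then there is a curve $\gamma\in\mathcal L(\R,X)$, $\gamma:x^-\mapsto x^+$, such that
\[
E_W(\gamma)=\inf\{E_W(\sigma)\;:\;\sigma\in\mathcal L_{ploc}(\R,X),\ \sigma:x^-\mapsto x^+\}=d_K(x^-,x^+).
\]
\end{theorem}

\begin{proof}
Put $D:=d_K(x^-,x^+)$. Since $\frac12|\dot\sigma|^2+\frac12K(\sigma)^2\geq K(\sigma)|\dot\sigma|$, every competitor satisfies $E_W(\sigma)\geq L_K(\sigma)\geq D$. It is therefore enough to find a Lipschitz curve $\gamma:x^-\mapsto x^+$ on $\R$ with $E_W(\gamma)\leq D$. If $x^-=x^+$ the constant curve will do, so we assume $x^-\neq x^+$.

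\medskip
\textsc{Step 1: choice of the speed.}
By Lemma \ref{dK}, there are unit speed curves $\sigma_n:[0,\ell_n]\to X$ from $x^-$ to $x^+$ with $L_K(\sigma_n)\to D$. By the intermediate value theorem, some point $\sigma_n(s_n)$ is equidistant from $x^-$ and $x^+$ for $d$. The function
\[
\tau_n(s):=\int_{s_n}^s\frac{\d r}{K(\sigma_n(r))+1/n}
\]
is an increasing $\mathcal C^1$ diffeomorphism from $[0,\ell_n]$ onto an interval $[a_n,b_n]$. Define $\gamma_n\in\mathcal L(\R,X)$ as $\sigma_n\circ\tau_n^{-1}$ on $[a_n,b_n]$, as $x^-$ before $a_n$ and as $x^+$ after $b_n$. Then $L_K(\gamma_n)=L_K(\sigma_n)$, and $\gamma_n(0)$ is equidistant from $x^\pm$. The speed of $\gamma_n$ is $K(\gamma_n)+1/n$ a.e. in $[a_n,b_n]$, while $|\dot\gamma_n|=K(\gamma_n)=0$ outside. Hence
\begin{equation}\label{speed}
K(\gamma_n)\leq|\dot\gamma_n|\leq K(\gamma_n)+\frac1n\quad\text{a.e. in }\R.
\end{equation}

\medskip
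\textsc{Step 2: compactness.}
The Lipschitz function $\phi_n:=d(\gamma_n,\Sigma)$ vanishes before $a_n$, and $|\phi_n'|\leq|\dot\gamma_n|$ a.e. By {\bf (H3)}, for every $t$,
\[
\int_0^{\phi_n(t)}k(r)\d r=\int_{-\infty}^t k(\phi_n)\,\phi_n'\leq L_K(\gamma_n).
\]
The right-hand side is bounded and $\int_0^\infty k=+\infty$, so the functions $\phi_n$ are uniformly bounded. As $\Sigma$ is bounded and $X$ is proper, all the $\gamma_n$ take their values in one compact set $Y$. By \eqref{speed}, they have the common Lipschitz constant $1+\max_YK$. Along a subsequence, they converge locally uniformly to a Lipschitz curve $\gamma:\R\to Y$, and $\gamma(0)$ is equidistant from $x^\pm$.

\medskip
\textsc{Step 3: bound on the action.}
Fix $s\leq t$. The upper bound in \eqref{speed} gives $d(\gamma_n(s),\gamma_n(t))\leq\int_s^t(K(\gamma_n)+1/n)$, and thus $d(\gamma(s),\gamma(t))\leq\int_s^tK(\gamma)$. Since $K\circ\gamma$ is continuous,
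\begin{equation}\label{slow}
|\dot\gamma|\leq K(\gamma)\quad\text{a.e. in }\R.
\end{equation}
Next, cut $\gamma_n$ at the times $s$ and $t$. The definition of $d_K$ for the two outer arcs, and the lower bound in \eqref{speed} for the middle one, give
\[
d_K(x^-,\gamma_n(s))+\int_s^tK(\gamma_n)^2+d_K(\gamma_n(t),x^+)\leq L_K(\gamma_n).
\]
Both $K$ and $d_K$ are continuous, so in the limit
\begin{equation}\label{key}
d_K(x^-,\gamma(s))+\int_s^tK(\gamma)^2+d_K(\gamma(t),x^+)\leq D\qquad\text{for all }s\leq t.
\end{equation}
In particular $A:=\int_\R K(\gamma)^2\leq D$, and \eqref{slow} yields $E_W(\gamma)\leq A\leq D$.

\medskip
\textsc{Step 4: limits at infinity.}
Let $y^-$ and $y^+$ be any cluster points of $\gamma(t)$ as $t\to-\infty$ and $t\to+\infty$ respectively. Since $Y$ is compact, it suffices to prove that $y^\pm=x^\pm$.

The function $K(\gamma)^2$ is integrable, and it is uniformly continuous because $\gamma$ is Lipschitz with values in $Y$. Hence it tends to $0$ at $\pm\infty$ (Barbalat's lemma: otherwise it would exceed a positive constant on infinitely many disjoint intervals of equal length). Thus $y^\pm\in\Sigma$. Taking $s=t$ in \eqref{key} and passing to the limit gives $d_K(x^-,y^\pm)+d_K(y^\pm,x^+)\leq D$. By {\bf (STI)}, both $y^-$ and $y^+$ belong to $\{x^-,x^+\}$.

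Moreover $A>0$. Indeed, if $A=0$, then $\gamma$ is constant by \eqref{slow}, so that $\gamma(0)=y^-\in\{x^-,x^+\}$, whereas $\gamma(0)$ is equidistant from these two distinct points. Finally, letting $s\to-\infty$ and $t\to+\infty$ in \eqref{key} along sequences for which $\gamma(s)\to y^-$ and $\gamma(t)\to y^+$, we get
\[
d_K(x^-,y^-)+d_K(y^+,x^+)\leq D-A<d_K(x^-,x^+).
\]
This excludes $y^-=x^+$ as well as $y^+=x^-$. Therefore $y^\pm=x^\pm$.
\end{proof}

\begin{remark*}\leavevmode
\begin{itemize}
\item The curve just constructed satisfies $D\leq L_K(\gamma)\leq E_W(\gamma)=D$. Hence it also minimizes $L_K$, and $|\dot\gamma|=K(\gamma)$ a.e. The existence of a weighted geodesic from $x^-$ to $x^+$ and the equipartition of energy are thus consequences of the theorem.
\item The finiteness of $\Sigma$ was used only in Step 2, to know that $\Sigma$ is bounded. Theorem \ref{main} therefore holds, with the same proof, for any bounded zero set. For instance, other wells may accumulate at $x^\pm$, provided that each of them satisfies {\bf (STI)}.
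\end{itemize}
\end{remark*}

\begin{thebibliography}{99}

\bibitem{AF} N. D. Alikakos and G. Fusco, On the connection problem for potentials with several global minima, \emph{Indiana Univ. Math. J.} 57 (2008), 1871--1906.

\bibitem{AT} L. Ambrosio and P. Tilli, \emph{Topics on Analysis in Metric Spaces}, Oxford University Press, 2004.

\bibitem{CP} G. Contreras and G. P. Paternain, Connecting orbits between static classes for generic Lagrangian systems, \emph{Topology} 41 (2002), 645--666.

\bibitem{FT} I. Fonseca and L. Tartar, The gradient theory of phase transitions for systems with two potential wells, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 89--102.

\bibitem{FGN1} G. Fusco, G. F. Gronchi and M. Novaga, On the existence of connecting orbits for critical values of the energy, arXiv:1701.07514.

\bibitem{FGN2} G. Fusco, G. F. Gronchi and M. Novaga, On the existence of heteroclinic connections, \emph{S\~ao Paulo J. Math. Sci.} 12 (2018), 68--81.

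\bibitem{Mod} L. Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.

\bibitem{MS1} A. Monteil and F. Santambrogio, Metric methods for heteroclinic connections, \emph{Math. Methods Appl. Sci.}, doi:10.1002/mma.4072; arXiv:1602.05487.

\bibitem{MS2} A. Monteil and F. Santambrogio, Metric methods for heteroclinic connections in infinite dimensional spaces, arXiv:1709.02117.

\bibitem{Rab} P. H. Rabinowitz, Periodic and heteroclinic orbits for a periodic Hamiltonian system, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989), 331--346.

\bibitem{Sou} C. Sourdis, The heteroclinic connection problem for general double-well potentials, arXiv:1311.2856.

\bibitem{Ste} P. Sternberg, Vector-valued local minimizers of nonconvex variational problems, \emph{Rocky Mountain J. Math.} 21 (1991), 799--807.

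\bibitem{ZS} A. Zuniga and P. Sternberg, On the heteroclinic connection problem for multi-well gradient systems, arXiv:1604.03645.

\end{thebibliography}

\end{document}
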